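\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mo}{\mathcal{M}_{g,\mathrm{odd}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PH}{\mathbb{P}\mathcal{H}}
\newcommand{\Mod}{\mathrm{Mod}}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title{Affine strata in the moduli space of odd spin curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamenst\"adt stratified the moduli space of odd spin curves of genus $g\geq 3$ by the number of zeros of a spinor, and conjectured that the $g-1$ strata are affine. We prove this on the open set where the spinor is unique up to scale. In fact, we cover this set by $g-1$ affine open subsets on each of which $\kappa_1$ vanishes, and we show that no smaller number is possible. On the full moduli space, both the conjecture and the vanishing of $\kappa_1$ on all strata hold if and only if $g\leq 5$.
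\end{abstract}

\maketitle

\section{Introduction}

For $g\geq 3$ the \emph{moduli space} $\cM_g$ of complex curves of genus $g$ is neither affine nor projective. The following conjecture predicts how far it is from being affine.

\begin{conjecture}[Looijenga]
$\cM_g$ is a union of $g-1$ affine open subsets.
\end{conjecture}

This would account for Diaz's bound on complete subvarieties \cite{D84} and for Harer's vanishing theorem \cite{Ha86}. Fontanari and Pascolutti \cite{FP12} proved the conjecture for $g\leq 5$. Before that, Fontanari and Looijenga \cite{FL08} had found in the same range a \emph{stratification with $g-1$ affine layers}, that is, a chain of closed subsets whose $g-1$ successive differences are affine. The strata of the classical Weierstrass flag are almost never affine \cite{AM12}.

Hamenst\"adt \cite{H20} proposed a stratification of a finite cover of $\cM_g$, the \emph{moduli space of odd spin curves} $\Mo$. Its points are the pairs $(X,L)$ with $L^2=K_X$ and $h^0(L)$ odd. For $1\leq j\leq g-1$ put
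\[
\cD_j=\{(X,L)\mid \text{the least number of distinct zeros of a section of $L$ is }g-j\}.
\]
Theorem 2 of \cite{H20} states that the first Mumford Morita Miller class $\kappa_1$ vanishes on every $\cD_j$, and it is conjectured there that every $\cD_j$ is affine.

In this article we locate the open set on which these two statements are true in every genus, and we strengthen them there to the form of Looijenga's conjecture. Let
\[
\cU=\{(X,L)\in\Mo\mid h^0(L)=1\},\qquad \cB=\Mo-\cU .
\]
The set $\cB$ is empty for $g\leq 4$ and has codimension three for $g\geq 5$ \cite{TiB87}. The projection $\cU\to\cM_g$ is surjective. Denote by $\Mo^*$ the normal \emph{Satake compactification} of $\Mo$, and by $\lambda$ the determinant of the Hodge bundle.

\begin{theo}\label{cover}
For $g\geq 3$ there are sections $F_1,\dots,F_{g-1}$ of a positive power of $\lambda$ over $\Mo^*$ which vanish outside $\cU$ and satisfy
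\[
\cU\cap\{F_1=\dots=F_j=0\}=\bigcup_{i>j}\cD_i\cap\cU\qquad(1\leq j\leq g-1).
\]
Moreover, the following holds.
\begin{enumerate}
\item $\cU$ is the union of the $g-1$ affine open sets $\{F_j\neq0\}$, and $\kappa_1$ vanishes on each of them.
\item $\cD_j\cap\cU$ is a smooth affine suborbifold of codimension $j-1$ on which $\kappa_1$ vanishes.
\end{enumerate}
\end{theo}

The vanishing takes place in the rational Picard group, and hence also in rational cohomology. The restriction of $F_j$ to $\cD_j\cap\cU$ is given by an explicit formula. As an application, we obtain a local form of Looijenga's conjecture at all Jacobians of curves of compact type, with no exceptional locus (Corollary \ref{local}).

The number $g-1$ is optimal.

\begin{theo}\label{optimal}
$\cU$ is not a union of fewer than $g-1$ Stein open subsets, and it has no stratification with fewer than $g-1$ affine layers.
\end{theo}

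The last result shows that in part (2) of Theorem \ref{cover} the set $\cB$ has to be removed.

\begin{theo}\label{full}
Let $g\geq 3$ and $1\leq j\leq g-1$.
\begin{enumerate}
\item If $j\leq 2$ or $g\leq 5$, then $\cD_j$ is affine and $\kappa_1$ vanishes on $\cD_j$.
\item If $g\geq 6$ and $3\leq j\leq g-2$, then $\cD_j$ is not affine.
\item If $g\geq 6$ and $j\geq 3$, then $\kappa_1\neq 0$ in $H^2(\cD_j,\mathbb{Q})$, except possibly when $g\equiv 1,2$ mod $4$ and $j\in\{g-3,g-2\}$.
\end{enumerate}
\end{theo}

Thus the conjecture of \cite{H20} holds if and only if $g\leq 5$, and the same is true of the vanishing statement in Theorem 2 of \cite{H20}. The argument in \cite{H20} passes from linear combinations of $\kappa_1$ and the tautological class $\eta$ to multiples of $\kappa_1$. This step is valid over $\cU$, where $\eta=-\lambda/2$, but not across $\cB$.

We do not prove Looijenga's conjecture for $\cM_g$ or for all of $\Mo$, because the forms $F_j$ vanish on $\cB$. For $g\geq 6$ we also leave open the exceptional cases in (3), the affineness of $\cD_{g-1}$, and the existence of complete curves in $\cD_j$ for $j\geq 3$. See \cite{Mu26} for the state of the last problem for strata of differentials.

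The forms $F_j$ come from the \emph{Bergman tau function} of Kokotov, Korotkin and Zograf \cite{KK09,KZ11}, evaluated on the gradient of an odd theta function. On the open stratum this construction is due to Basok \cite{Ba15}, who used it to recover a divisor class computed by Farkas and Verra \cite{FV14}. The new point is that on every stratum the resulting form vanishes along every degeneration. Some strata of differentials of low genus were shown to be affine by Chen \cite{Ch19,Ch24}. The proof of Theorem \ref{optimal} uses the subgroups of the mapping class group found by Mess \cite{Me90}. Part (3) of Theorem \ref{full} rests on Chen's recent classification of varying strata \cite{Ch26}, and its case $j=g-1$ is essentially contained in that work.

The article is organized as follows. Section \ref{tausec} computes the order of the tau function along a degeneration. In Section \ref{cuspsec} we construct a cusp form on each stratum, and in Section \ref{coversec} we glue these forms and prove Theorem \ref{cover}. Sections \ref{lowersec} and \ref{fullsec} contain the proofs of Theorems \ref{optimal} and \ref{full}.

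Moduli spaces are regarded as orbifolds, and the word affine refers to the coarse space. We pass to powers of sections of $\lambda^k$ whenever they have to descend to the coarse space. Recall that $\kappa_1=12\lambda$ on $\cM_g$.

\section{The tau function of a degenerating family}\label{tausec}

In this section we describe the tau function algebraically and determine its order of vanishing. Fix a partition $\mu=(m_1,\dots,m_n)$ of $2g-2$ into positive integers, and put
\[
\kappa_\mu=2g-2+\sum_i\frac{m_i}{m_i+1},\qquad N=8\prod_i(m_i+1).
\]
Then $N\kappa_\mu$ is a positive multiple of $8$.

Consider a family of smooth curves with relative canonical bundle $K$, disjoint sections $p_1,\dots,p_n$, and a relative differential $\omega$ with divisor $\sum m_ip_i$. Put $\psi_i=p_i^*K$. We use the \emph{Deligne pairing} $\langle\, ,\rangle$ and Mumford's isomorphism $\lambda^{12}\cong\langle K,K\rangle$; see \cite{De87} and Chapter XIII of \cite{ACG11}. The isomorphism $\cO(\sum m_ip_i)\to K$ given by $1\mapsto\omega$ yields
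\begin{equation}\label{pairing}
\bigotimes_i\psi_i^{m_i}=\Bigl\langle K,\cO\bigl(\textstyle\sum m_ip_i\bigr)\Bigr\rangle\cong\langle K,K\rangle\cong\lambda^{12}.
\end{equation}
The leading coefficient $a_i$ of $\omega$ at $p_i$ is a nowhere vanishing section of $\psi_i^{m_i+1}$. Let $\tau(\omega)$ be the image of $\bigotimes_i a_i^{Nm_i/(m_i+1)}$ under the $N$-th power of (\ref{pairing}). This is a nowhere vanishing section of $\lambda^{12N}$. It is compatible with base change and does not depend on the labeling of the zeros.

If $\omega$ is multiplied by a unit $c$ on the base, then (\ref{pairing}) is multiplied by $c^{2g-2}$ and each $a_i$ by $c$. Hence
\begin{equation}\label{homog}
\tau(c\,\omega)=c^{N\kappa_\mu}\tau(\omega).
\end{equation}
In particular, if $\eta$ denotes the tautological line bundle on the projectivized stratum $\PH(\mu)$, we recover the known relation \cite{KZ11}
\begin{equation}\label{kappaeta}
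\kappa_1=\kappa_\mu\,\eta\quad\text{on }\PH(\mu).
\end{equation}

Now let the base be a punctured disk, and assume that the family extends to a family of stable $n$-pointed curves over the disk. Pass to the minimal resolution of the total space. Its central fiber is a reduced nodal curve, and the sections $p_i$ are disjoint and avoid the nodes. Let $\delta$ be the number of nodes.

For a component $Y$ of the central fiber, let $g_Y$ be its arithmetic genus and let $\nu_Y$ be the number of points in which it meets the other components. Assume that $\omega$ extends to a meromorphic section of the relative dualizing sheaf $K$, and write
\[
\mathrm{div}(\omega)=\sum_i m_ip_i+\sum_Y v_YY.
\]

\begin{lemma}\label{order}
The order of $\tau(\omega)$ at the center of the disk equals
\[
N\Bigl(\delta+\sum_Y v_Yc_Y\Bigr),\qquad\text{where}\quad c_Y=2g_Y-2+\nu_Y+\sum_{p_i\in Y}\frac{m_i}{m_i+1}.
\]
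\end{lemma}
\begin{proof}
If $p_i$ meets $Y$, then $a_i$ has order $v_Y$. Over the full disk, $\omega$ defines an isomorphism
\[
\langle K,K\rangle\cong\bigotimes_i\psi_i^{m_i}\otimes\bigotimes_Y\langle K,\cO(Y)\rangle^{v_Y}.
\]
The canonical trivialization of $\langle K,\cO(Y)\rangle$ over the punctured disk has order $\deg K|_Y=2g_Y-2+\nu_Y$ at the center. Therefore our section of $\langle K,K\rangle^N$ has order $N\sum v_Yc_Y$.

Mumford's isomorphism sends a generator of $\langle K,K\rangle$ to a section of $\lambda^{12}$ of order $\delta$. This is Noether's formula for a relatively minimal model. It persists for our model, because blowing up a smooth point of the fiber preserves $\lambda$, lowers $\langle K,K\rangle$ by one and raises $\delta$ by one.
\end{proof}

\begin{corollary}\label{positive}
Assume that $\omega$ extends to a holomorphic section of the Hodge bundle over the disk. Then $\tau(\omega)$ is holomorphic at the center. It vanishes there unless the central fiber is smooth and $\omega$ restricts to a differential on it with divisor $\sum m_ip_i$.
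\end{corollary}
\begin{proof}
The assumption says that $v_Y\geq 0$ for all $Y$. We have $c_Y\geq 0$ if $g_Y\geq1$ or $\nu_Y\geq 2$. If $g_Y=0$ and $\nu_Y=1$, then by stability $Y$ contains at least two marked points. Each contributes at least $1/2$, so again $c_Y\geq 0$.

Thus the order is at least $N\delta$. If $\delta=0$, there is only one component $Y$, and the order is $N\kappa_\mu v_Y$.
\end{proof}

\section{Cusp forms on the strata}\label{cuspsec}

We begin with some notation. Let $\overline{\cQ}$ be the space of triples $(X,L,[s])$ with $(X,L)\in\Mo$ and $[s]\in\mathbb{P}H^0(L)$. The projection $P:\overline{\cQ}\to\Mo$ is proper. The map $s\mapsto s^2$ identifies $\overline{\cQ}$ with the locus of projective abelian differentials with zeros of even order and odd parity.

Let $\cQ_j$ be the locus where $s$ has exactly $g-j$ distinct zeros. It is a disjoint union of components of strata, and hence it is smooth of dimension $3g-2-j$. The set $\overline{\cQ}_j=\bigcup_{i\geq j}\cQ_i$ is closed, and
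\[
\cD_j=P(\overline{\cQ}_j)-P(\overline{\cQ}_{j+1}).
\]

By \cite{KtZ03}, each stratum with zeros of even order has exactly one non-hyperelliptic component of odd parity. The only other components of the sets $\cQ_j$ are
\begin{equation}\label{hyp}
\begin{aligned}
\PH(2g-2)^{\rm hyp}&\subset\cQ_{g-1}&&\text{for }g\equiv1,2\bmod 4,\\
\PH(g-1,g-1)^{\rm hyp}&\subset\cQ_{g-2}&&\text{for }g\equiv 1\bmod 4.
\end{aligned}
\end{equation}

\begin{lemma}\label{generic}
Every non-hyperelliptic component of $\cQ_j$ meets $P^{-1}(\cU)$.
\end{lemma}
\begin{proof}
For $g\leq4$ we have $\cU=\Mo$ by Clifford's theorem. In general, the statement for $\PH(2g-2)^{\rm odd}$ is part of Theorem 2.1 of \cite{Bu13}. Breaking up the zero of a general differential in this component gives nearby differentials with any prescribed even orders \cite{KtZ03}. They have odd parity and lie on non-hyperelliptic curves. By semicontinuity they satisfy $h^0(L)=1$.
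\end{proof}

Let $(X,L)\in\Mo$. Choose a symplectic basis of $H_1(X,\mathbb{Z})$, with normalized differentials $\omega_1,\dots,\omega_g$ and period matrix $\Omega$. Let $\theta[L]$ be the theta function with the odd characteristic defined by $L$, and put
\[
\vartheta=\sum_{k}\frac{\partial\theta[L]}{\partial z_k}(0,\Omega)\,\omega_k,\qquad e=\omega_1\wedge\dots\wedge\omega_g.
\]
We need two classical facts \cite{Fa73,Ig72}.
\begin{itemize}
\item $\vartheta\neq0$ if and only if $h^0(L)=1$. In this case $\vartheta$ is the square of a section of $L$.
\item A change of the symplectic basis multiplies $e$ by $\det(C\Omega+D)^{-1}$ and $\vartheta$ by $\zeta\det(C\Omega+D)^{1/2}$. Here $(C\ D)$ is the lower half of the symplectic matrix, and $\zeta^8=1$.
\end{itemize}
Thus $\vartheta^{\otimes 8}\otimes e^4$ is a vector valued modular form, and in particular it is algebraic on $\Mo$. The line spanned by $\vartheta$ is a section of the projectivized Hodge bundle over $\cU$, with image $\overline{\cQ}\cap P^{-1}(\cU)$. Hence $P$ restricts to an isomorphism
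\begin{equation}\label{iso}
\cQ_j\cap P^{-1}(\cU)\longrightarrow\cD_j\cap\cU .
\end{equation}
Together with Lemma \ref{generic}, this shows that $\cD_j\cap\cU$ is a nonempty smooth suborbifold of pure codimension $j-1$. Its coarse space is normal.

Let $\mathcal{Y}$ be a component of $\cD_j\cap\cU$, and let $\mu$ be the signature of $\vartheta$ on $\mathcal{Y}$. Define
\begin{equation}\label{form}
F_{\mathcal{Y}}=\tau(\vartheta)\otimes e^{N\kappa_\mu/2}.
\end{equation}
By (\ref{homog}), and since $8$ divides $N\kappa_\mu$, this expression does not depend on the symplectic basis. It is a nowhere vanishing algebraic section of $\lambda^{N(12+\kappa_\mu/2)}$ over $\mathcal{Y}$.

The Torelli map from the coarse space of $\Mo$ to $\cA_g$ is quasi-finite. We define $\Mo^*$ as the normalization, in the function field of $\Mo$, of the closure of the image in the Satake compactification $\cA_g^*$. It is a projective variety, and it contains $\Mo$ as an open subset by Zariski's main theorem. A power of $\lambda$ extends to an ample line bundle on $\Mo^*$. For a family of nodal curves over a disk with smooth general fiber, the pull-back of this bundle is the same power of the determinant of the Hodge bundle (Chapter V of \cite{FC90}).

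\begin{proposition}\label{cusp}
A power of $F_{\mathcal{Y}}$ extends to a regular section on the normalization of the closure of $\mathcal{Y}$ in $\Mo^*$. This section vanishes precisely at the points which do not lie over $\mathcal{Y}$.
\end{proposition}
\begin{proof}
Let $T\to\Mo^*$ be a map from a smooth curve which sends $T-\{0\}$ to $\mathcal{Y}$ and $0$ to a point outside $\mathcal{Y}$. We claim that $F_{\mathcal{Y}}$ has positive order at $0$. After a base change we may label the zeros of $\vartheta$ and assume that they define a family of stable pointed curves over a disk about $0$, with coordinate $t$.

Choose the symplectic basis so that the vanishing cycles lie in the span of the $a$-cycles. Then $\omega_1,\dots,\omega_g$ extend to a frame of the Hodge bundle over the disk, and
\[
\Omega(t)=\frac{\log t}{2\pi i}M+\Omega_0(t).
\]
Here $\Omega_0$ is holomorphic, $M$ is a positive semidefinite integral matrix, and $\mathrm{Im}\,\Omega_0(0)$ is positive definite on the kernel of $M$. After a further base change $M$ is divisible by $8$, so that $\vartheta$ is single valued.

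For small $t$ we have $\mathrm{Im}\,\Omega(t)\geq c\cdot\mathrm{Id}$ with a constant $c>0$. The series defining $\partial\theta[L]/\partial z_k(0,\Omega(t))$ is therefore bounded, and $\vartheta$ extends to a holomorphic section of the Hodge bundle. Since $e$ generates $\lambda$, the orders of $F_{\mathcal{Y}}$ and $\tau(\vartheta)$ coincide.

By Corollary \ref{positive}, this order is positive unless the central fiber is smooth and $\vartheta$ restricts to a nonzero differential of signature $\mu$ on it. In that case the image of $0$ would lie in $\mathcal{Y}$. This proves the claim.

By the claim, $F_{\mathcal{Y}}$ has no pole along a divisor of the normalization, and so it is regular there. Every point not lying over $\mathcal{Y}$ is the center of a curve as above, and hence it is a zero.
\end{proof}

For $j=1$ we have $12+\kappa_\mu/2=\frac43(g+8)$. This agrees with the coefficient $g+8$ of $\lambda$ found in \cite{FV14,Ba15} for the divisor of spinors with a multiple zero.

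\section{An affine cover}\label{coversec}

In this section we extend the forms (\ref{form}) to the whole Satake compactification.

\begin{proof}[Proof of Theorem \ref{cover}]
For $1\leq j\leq g$ consider the reduced closed subvariety
\[
Z_j=(\Mo^*-\cU)\cup\bigcup_{i\geq j}(\cD_i\cap\cU)
\]
of $\Mo^*$. We have $Z_1=\Mo^*$, $Z_g=\Mo^*-\cU$ and $Z_j-Z_{j+1}=\cD_j\cap\cU$.

Fix $j\leq g-1$, and let $\nu:\widetilde Z_j\to Z_j$ be the normalization. A component of $\widetilde Z_j$ either is the normalization of the closure of a component $\mathcal{Y}$ of $\cD_j\cap\cU$, or it maps into $Z_{j+1}$. On components of the first kind take powers of the sections from Proposition \ref{cusp}, chosen to have the same weight. On the others take the zero section. This gives a section $\widetilde F$ of a power of $\nu^*\lambda$ with zero set $\nu^{-1}(Z_{j+1})$.

Since $\cD_j\cap\cU$ is normal, the zero set of the conductor of $\nu$ is contained in $\nu^{-1}(Z_{j+1})$. A power of $\widetilde F$ thus lies in the conductor, and so it descends to a section over $Z_j$ with zero set $Z_{j+1}$. As $\lambda$ is ample, Serre's vanishing theorem shows that a further power extends to a section $F_j$ over $\Mo^*$. We have
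\begin{equation}\label{flag}
Z_j\cap\{F_j=0\}=Z_{j+1}.
\end{equation}
Taking powers once more, we may assume that all $F_j$ have the same weight.

By (\ref{flag}), each $F_j$ vanishes on $Z_g$, and by induction the common zero set of $F_1,\dots,F_j$ is $Z_{j+1}$. This is the first assertion.

The set $\{F_j\neq0\}$ is affine because $\lambda$ is ample. It is contained in $\cU$, and $F_j$ trivializes a power of $\lambda$ on it. These sets cover $\Mo^*-Z_g=\cU$, which proves (1). Finally, $\cD_j\cap\cU=Z_j\cap\{F_j\neq0\}$ is closed in $\{F_j\neq0\}$. Together with (\ref{iso}) this gives (2).
\end{proof}

Looijenga's conjecture would follow if the boundary of the Satake compactification of $\cM_g$ were the zero set of $g-1$ modular forms. By varying the spin structure we get a local statement of this kind. Let $\cM_g[2]$ be the moduli space of curves with a symplectic level two structure, and let $\cM_g[2]^*$ be its normal Satake compactification.

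\begin{corollary}\label{local}
Every point of $\cM_g[2]^*$ which lies over $\cA_g$ has a Zariski open neighborhood in which the complement of $\cM_g[2]$ is the common zero set of $g-1$ regular functions.
\end{corollary}
\begin{proof}
Let $\Omega$ be a period matrix of the point. By the theorem of Lefschetz, the functions $\theta[m](2z,\Omega)$ with half-integral characteristics $m$ embed the abelian variety in projective space. So their gradients at $z=0$ do not all vanish. Choose $m$ with nonzero gradient. It is necessarily odd, and it defines a finite map $\cM_g[2]^*\to\Mo^*$.

On the open set over $\cA_g$ where this gradient is nonzero, the preimage of $\cU$ is exactly $\cM_g[2]$. Pull back $F_1,\dots,F_{g-1}$ and trivialize the line bundle near the given point.
\end{proof}

\section{A lower bound for the number of affine sets}\label{lowersec}

Mess \cite{Me90} found closed aspherical manifolds of dimension $4g-5$ whose fundamental groups embed in the mapping class group $\Mod(S_g)$. We check that his construction can be carried out inside $\cU$.

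\begin{lemma}\label{mess}
For every $g\geq2$ there is a continuous family of odd spin curves of genus $g$ with $h^0(L)=1$ over a closed oriented aspherical manifold $M_g$ of dimension $4g-5$, such that the monodromy $\pi_1(M_g)\to\Mod(S_g)$ is injective.
\end{lemma}
\begin{proof}
In genus two every odd spin curve has $h^0(L)=1$. Fix the lengths of the curves of a pants decomposition, and let $M_2$ be the space of twist parameters modulo the squares of the three Dehn twists. This is a three-torus, and the squares preserve every spin structure.

Assume that $M_g$ has been constructed. Let $V\to M_g$ be the bundle of unit tangent vectors to the fibers of the family, for their hyperbolic metrics. It is a closed oriented aspherical manifold of dimension $4g-2$. Write $S_g^1$ for a surface with one boundary component. The Birman exact sequence \cite{FM12} shows that the monodromy $\pi_1(V)\to\Mod(S_g^1)$ is injective.

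For $u\in\mathbb{R}/2\mathbb{Z}$ let $E_u=\mathbb{C}/(\mathbb{Z}+(i+u)\mathbb{Z})$, with the flat coordinate $w$ at the origin and the even spin structure of characteristic zero. The monodromy of this circle of curves is the square of a nonseparating Dehn twist in $\Mod(S_1^1)$.

A point of $V$ determines a curve $X$ together with a Poincar\'e disk coordinate $z$ on it. For small $\epsilon>0$, plumbing $X$ and $E_u$ by $zw=\epsilon$ gives a family of curves of genus $g+1$ over
\[
M_{g+1}=V\times\mathbb{R}/2\mathbb{Z}.
\]
The sum of the two spin structures is an odd spin structure on this family. The monodromy is the composition
\[
\pi_1(V)\times\mathbb{Z}\to\Mod(S_g^1)\times\Mod(S_1^1)\to\Mod(S_{g+1}).
\]
The first map is injective. The kernel of the second is generated by a pair of opposite boundary twists (Theorem 3.18 of \cite{FM12}). It meets the image of the first map trivially, since a boundary twist acts trivially on homology and a nonzero power of a nonseparating twist does not.

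As $\epsilon\to0$, the period matrix converges to $\mathrm{diag}(\Omega_X,i+u)$ \cite{Fa73}. The gradient of the odd theta function converges to
\[
\bigl(\theta[0](0,i+u)\,\nabla\theta[L](0,\Omega_X),\,0\bigr)\neq0 .
\]
Since $M_{g+1}$ is compact, for small $\epsilon$ the gradient vanishes nowhere on $M_{g+1}$. Thus all members of the family have $h^0=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
An affine layer has a Stein open neighborhood by Siu's theorem \cite{Si76}. So it suffices to consider a cover of $\cU$ by $k$ Stein open sets.

Let $\Gamma$ be a torsion free subgroup of finite index in the stabilizer of an odd spin structure. Let $\cU'\subset\mathcal{T}_g/\Gamma$ be the preimage of $\cU$, where $\mathcal{T}_g$ is Teichm\"uller space. The manifold $\cU'$ is finite over $\cU$, so it is covered by $k$ Stein open sets as well. Their intersections are Stein, and hence have the homotopy type of CW complexes of dimension at most $3g-3$. By the Mayer Vietoris sequence,
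\begin{equation}\label{mv}
H^i(\cU',W)=0\quad\text{for }i>3g-4+k
\end{equation}
for every local system $W$.

Replace $M_g$ by a finite cover, so that $G=\pi_1(M_g)\subset\Gamma$ and the family in Lemma \ref{mess} is given by a map $M_g\to\cU'$. Let $W$ be the $\Gamma$-module coinduced from the trivial $G$-module $\mathbb{Q}$. By Shapiro's lemma the composition
\[
H^{4g-5}(\mathcal{T}_g/\Gamma,W)\to H^{4g-5}(\cU',W)\to H^{4g-5}(M_g,W)\to H^{4g-5}(M_g,\mathbb{Q})=\mathbb{Q}
\]
is an isomorphism. Now (\ref{mv}) gives $4g-5\leq 3g-4+k$, that is, $k\geq g-1$.
\end{proof}

\section{The stratification of the full spin moduli space}\label{fullsec}

This section is devoted to Theorem \ref{full}. We start with the positive statement.

\begin{proof}[Proof of Theorem \ref{full}(1)]
If $h^0(L)\geq3$, then the Wronskian of three independent sections of $L$ has a zero. At this point some section vanishes to order at least three, and this section has at most $g-3$ distinct zeros. Hence $\cD_1$ and $\cD_2$ are contained in $\cU$. For $g\leq4$ we have $\cU=\Mo$. In these cases Theorem \ref{cover} applies directly.

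Let $g=5$. By Clifford's theorem, $\cB$ consists of the pairs $(X,\cO(4w))$ with $X$ hyperelliptic and $w$ a Weierstrass point. Thus $\cB\subset\cD_4$, and only $\cD_4$ remains to be considered. It is the disjoint union of the closed sets $\cB$ and $P(\PH(8)^{\rm odd})=\cD_4\cap\cU$. Theorem \ref{cover} applies to the second set. The first is finite over the hyperelliptic locus, which is affine and on which $\lambda$ is torsion.
\end{proof}

From now on let $g\geq6$. For a non-hyperelliptic component $\cA$ of $\cQ_j$ define
\[
\cR=\cA\cap P^{-1}\bigl(P(\overline{\cQ}_{j+1})\bigr).
\]
This is the closed set of those $(X,L,[s])\in\cA$ for which $L$ has a section with fewer zeros than $s$. We have $P(\cR)\subset\cB$, and hence $\cR\neq\cA$ by Lemma \ref{generic}.

The map $P:\cA-\cR\to\cD_j$ is proper. On each of its fibers $-\eta$ is ample and $\kappa_1$ is trivial. By (\ref{kappaeta}) the fibers are finite, so the map is finite. Both remaining parts of Theorem \ref{full} come from the fact that $\cR$ is usually not a divisor.

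\begin{lemma}\label{divisor}
Let $\cR_0\subset\cR$ be an irreducible divisor of $\cA$ on which $P$ is generically finite. Then $\cQ_{j+1}$ has a hyperelliptic component, and all curves in $\cR_0$ are hyperelliptic.
\end{lemma}
\begin{proof}
The set $P(\cR_0)\subset P(\overline{\cQ}_{j+1})$ has the same dimension as $\cQ_{j+1}$. So it has the same closure as $P(\cA')$ for some component $\cA'$ of $\cQ_{j+1}$. Then $P(\cA')\subset\cB$, and $\cA'$ is hyperelliptic by Lemma \ref{generic}.
\end{proof}

\begin{lemma}\label{criterion}
Let $j\leq g-2$ and $n=g-j$. Let $x=(X,L,[s])\in\cQ_j$, and let $p_1,\dots,p_n$ be the zeros of $s$. Assume that
\begin{enumerate}
\item[(a)] $h^0(p_1+\dots+p_n)=1$;
\item[(b)] $L$ has a section with fewer than $n$ distinct zeros;
\item[(c)] $X$ is not hyperelliptic, or $\cQ_{j+1}$ has no hyperelliptic component.
\end{enumerate}
Then $\cD_j$ is not affine.
\end{lemma}
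\begin{proof}
By (a) the component $\cA$ containing $x$ is not hyperelliptic, and by (b) we have $x\in\cR$.

We claim that $x$ is isolated in its fiber of $P|_{\cA}$. Otherwise this fiber contains an arc $s_t=s+t^ks'+\cdots$ with $s'$ not proportional to $s$. At each zero of $s_t$, the order of $\partial_ts_t$ is at most one less than the order of $s_t$. Dividing by $t^{k-1}$ and letting $t\to0$, we find that $s'/s$ has at most simple poles at the points $p_i$ and no other poles. This contradicts (a).

If $\cD_j$ is affine, then so is $\cA-\cR$, and therefore $\cR$ has pure codimension one in $\cA$. By the claim, $P$ is generically finite on a component of $\cR$ through $x$. Lemma \ref{divisor} now contradicts (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}(2)]
We construct a point as in Lemma \ref{criterion} for each $n$ with $2\leq n\leq g-3$.

{\sl Case 1:} $n\geq4$, or $(g,n)=(6,3)$.

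By (\ref{hyp}), $\cQ_{j+1}$ has no hyperelliptic component, so (c) holds. Choose $k\geq0$ with $n-4\leq k\leq n-1$ and $k\equiv g-1$ mod $4$. Then $d=(g-1-k)/2$ is even, and
\[
2d-(n-k)=j-1\geq2,\qquad 1\leq n-k\leq4 .
\]
It follows that $d\geq2$ and $n-k\leq d$.

Let $X$ be hyperelliptic, with distinct Weierstrass points $w_1,\dots,w_n$. Let $s$ be the section with divisor
\[
w_1+\dots+w_k+2(w_{k+1}+\dots+w_{n-1})+2(d-n+k+1)w_n
\]
of the associated line bundle $L$. This divisor has $n$ distinct points, and it is equivalent to $w_1+\dots+w_k+2dw_1$. So $L$ is a theta characteristic with $h^0(L)=d+1$ odd. The second divisor has $\max(k,1)<n$ distinct points, which gives (b). Property (a) holds for any $n\leq g$ distinct Weierstrass points.

{\sl Case 2:} $n\in\{2,3\}$ and $(g,n)\neq(6,3)$.

Let $d=\lfloor(g-1)/2\rfloor$, and choose $\gamma\in\{1,2\}$ with $\gamma\equiv d$ mod $2$. If $\gamma=2$, then $(g,n)=(6,2)$ or $g\geq9$. In all cases
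\begin{equation}\label{ineq}
2g+2-4\gamma-n\geq2\gamma,\qquad n<g+1-2\gamma .
\end{equation}

Let $C$ be a curve of genus $\gamma$, with a point $q_1$ such that $|2q_1|$ is a pencil. Choose a member $q_2+q_3\neq2q_1$ of this pencil, with $q_2=q_3$ if $n=2$ and $q_2\neq q_3$ if $n=3$. Put $M=\cO((g+1-2\gamma)q_1)$. By the first inequality in (\ref{ineq}), the system $|M^2(-q_1-\dots-q_n)|$ has no base points. So $|M^2|$ contains a reduced divisor through $q_1,\dots,q_n$.

Let $\pi:X\to C$ be the double cover defined by $M$ and this divisor, and let $p_i$ be the point over $q_i$. Then $X$ has genus $g$, and $K_X=\pi^*(K_C\otimes M)=\cO((2g-2)p_1)$. For $L=\cO((g-1)p_1)$ we have $\pi_*L=\cO(dq_1)\oplus K_C(-dq_1)$. By Riemann Roch, $h^0(L)\equiv d+1-\gamma$ mod $2$, which is odd.

Since $4p_1\sim2p_2+2p_3$, the bundle $L$ has a section $s$ with divisor $(g-5)p_1+2p_2+2p_3$. This section has $n$ distinct zeros, and (b) is clear. Property (a) follows from
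\[
\pi_*\cO(p_1+\dots+p_n)=\cO\oplus M^{-1}(q_1+\dots+q_n)
\]
and the second inequality in (\ref{ineq}). As $g>2\gamma+1$, the Castelnuovo Severi inequality shows that $X$ is not hyperelliptic.
\end{proof}

For the last part of Theorem \ref{full} we need a cohomological version of a result of Chen.

\begin{proposition}[after Chen \cite{Ch26}]\label{varying}
If $g\geq6$ and $\cA$ is a non-hyperelliptic component of a projectivized stratum, then $\kappa_1\neq0$ in $H^2(\cA,\mathbb{Q})$.
\end{proposition}
\begin{proof}
Theorem 1.1 of \cite{Ch26} states that the Teichm\"uller curves in $\cA$ do not all have the same area Siegel Veech constant. Equivalently, they do not all have the same slope \cite{CM12}. We follow the proof of Corollary 1.4 of \cite{Ch26}, which treats the Picard group.

We may label the zeros. Adding the stable differentials with only horizontal nodes gives a smooth partial compactification $\cA^{\rm hor}$ of $\cA$. As recalled in that proof, its boundary $D$ is irreducible, the closures of Teichm\"uller curves in $\cA^{\rm hor}$ are complete, and $12\lambda=\kappa_\mu\eta+[D]$ on $\cA^{\rm hor}$.

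Suppose that $\kappa_1=0$ in $H^2(\cA,\mathbb{Q})$. By (\ref{kappaeta}) the same holds for $\eta$. The kernel of $H^2(\cA^{\rm hor},\mathbb{Q})\to H^2(\cA,\mathbb{Q})$ is spanned by $[D]$, so $\lambda$ is a multiple of $[D]$. Since $\lambda$ has positive degree on every Teichm\"uller curve $T$, the slope $(D\cdot T)/(\lambda\cdot T)$ does not depend on $T$. This is a contradiction.
\end{proof}

It remains to show that removing $\cR$ does not kill this class. The next lemma is a pointed version of a tangent space computation going back to \cite{TiB87,Na90}.

\begin{lemma}\label{wronskian}
Let $W$ be an irreducible subvariety of the moduli space of pointed odd spin curves $(X,L,p)$ on which the vanishing sequence $a_0<\dots<a_r$ of $H^0(L)$ at $p$ is constant. Assume that $r\geq2$, $a_r=m\geq3$ and $a_{r-1}=m-1$. Then $\dim W\leq3g-4-m$.
\end{lemma}
\begin{proof}
Let $O\subset\mathbb{Z}$ be the set of orders at $p$ of the meromorphic sections of $L$ which are holomorphic away from $p$. By Riemann Roch,
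\begin{equation}\label{symm}
x\in O\iff-1-x\notin O .
\end{equation}
In particular, $O$ is constant on $W$. Let $u,v$ be such sections, of orders $x\neq y$ with $x+y\geq0$. Their Wronskian $(u'v-uv')\,dz^2$ is a quadratic differential of order $x+y-1$ at $p$. So it lies in the cotangent space $H^0(K_X^2(p))$ of $\cM_{g,1}$.

We claim that it annihilates the tangent space of $W$ at a general point. A tangent vector is represented by regluing a disk about $p$ along a meromorphic vector field $\xi(z)\partial_z$. Since $h^0(L(-xp))$ is constant on $W$, the section $u$ deforms with its order at $p$ unchanged. Hence there is a section $u_1$ of $L$ over $X-p$ such that $u_1+\xi u'+\frac12\xi'u$ has order at least $x$ at $p$. The product of this expression with $v$ is holomorphic at $p$, and $u_1v$ has no residue by the residue theorem. Therefore
\[
0=\mathrm{Res}_p\bigl(\xi u'v+\tfrac12\xi'uv\bigr)\,dz=\tfrac12\mathrm{Res}_p\,\xi\,(u'v-uv')\,dz,
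\]
which is the claim.

Wronskians of different orders are linearly independent. As $\dim\cM_{g,1}=3g-2$, it suffices to find $m+2$ nonnegative integers which are sums of two distinct elements of $O$.

Let $\{c,c+1,\dots,m\}$ be the longest interval in $O$ ending at $m$. By (\ref{symm}) we have $0\leq c\leq m-1$. If $c=0$, we obtain the sums $1,\dots,2m-1$, and $2m-1\geq m+2$.

Assume that $c\geq1$. By (\ref{symm}), $O$ contains exactly $m$ elements $y$ of $[-m,m-1]$, and these give $m$ sums $m+y$. Any $y\in O\cap[1-m,m-2]$ with $y-1\notin O$ gives the further sum $(m-1)+y$. Both $y=a_0$ and $y=-c$ have this property, again by (\ref{symm}).
\end{proof}

\begin{lemma}\label{codim}
Let $3\leq j\leq g-2$, and assume that $j\leq g-4$ or $g\equiv0,3$ mod $4$. Then $\cR$ has codimension at least two in $\cA=\PH(2j,2,\dots,2)^{\rm odd}$.
\end{lemma}
\begin{proof}
Suppose that $\cR$ contains an irreducible divisor $\cR_0$ of $\cA$. For $(X,L,[s])\in\cR_0$ let $p$ be the zero of $s$ of order $j$. After passing to an open subset of $\cR_0$, the vanishing sequence $a_0<\dots<a_r=m$ of $H^0(L)$ at $p$ is constant, and $r\geq2$.

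Put $\rho=h^0(L(-jp))-1$, so that $m\geq j+\rho$. The set $W$ of the triples $(X,L,p)$ satisfies
\begin{equation}\label{dimW}
\dim W\geq\dim\cR_0-\rho=3g-3-j-\rho .
\end{equation}
The section of order $m$ at $p$ defines a finite-to-one map $W\to\overline{\cQ}_m$. Hence $\dim W\leq3g-2-m$, and so $m\leq j+\rho+1$.

Assume first that $m=j+\rho+1$. Then $W$ dominates a component of $\cQ_m$, which is hyperelliptic by Lemma \ref{generic}. The general spinor in this component has $g-m$ zeros, one of them of order $m$. By (\ref{hyp}) we get $m=g-1$ and $g\equiv1,2$ mod $4$, and $p$ is a Weierstrass point. The vanishing orders at $p$ are then $m,m-2,m-4,\dots$, and $j$ is one of them. Thus $2\rho=m-j=\rho+1$ and $j=g-3$, which we excluded.

Therefore $m=j+\rho$. We claim that $a_{r-1}=m-1$. If $\rho\geq1$, this holds because all of $j,\dots,m$ are vanishing orders. If $\rho=0$, then $[s]$ is determined by $(X,L,p)$. By (\ref{hyp}) and our assumption, $\cQ_{j+1}$ has no hyperelliptic component. Lemma \ref{divisor} then shows that the fibers of $P$ on $\cR_0$ have positive dimension. So $p$ can be moved to a general point of $X$, where $a_i=i$ for all $i$. This proves the claim.

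Now Lemma \ref{wronskian} gives $\dim W\leq3g-4-j-\rho$, contradicting (\ref{dimW}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}(3)]
If $j=g-1$, let $\cA=\PH(2g-2)^{\rm odd}$; then $\cR$ is empty. Otherwise take $\cA$ as in Lemma \ref{codim}. In both cases $\cR$ has codimension at least two in the smooth orbifold $\cA$, so the restriction $H^2(\cA,\mathbb{Q})\to H^2(\cA-\cR,\mathbb{Q})$ is injective. By Proposition \ref{varying}, the pull-back of $\kappa_1$ under $P:\cA-\cR\to\cD_j$ is nonzero.
\end{proof}

\end{document}
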